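\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\PP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\EEc}[2]{\mathbb{E}\left[#1\,\middle|\,#2\right]}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Sharp Tail Bounds from Any Higher Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $p>1$ and put $r=p/(p-1)$. We determine the largest possible value of
$\PP{X_1+\cdots+X_n\ge t}$ for independent nonnegative random variables with
$\EE{X_i^p}\le1$, whenever $t\ge n+C$. The constant $C$ can be chosen
independently of $n$ and $p$. The value is $1-(1-q)^n$, where $q\in(0,1/n)$
solves
\[
   t^r=q^{1-r}+(n-1)^r(1-q)^{1-r},
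\]
and it is attained by i.i.d.~binary variables. This extends the sharp
Samuels--Feige inequality from the mean to every higher moment. For all
$t>n+1$ we show that the same formula is correct up to a shift of $t$ by at
most one. The proof of the exact bound deletes one variable at a time and
tracks an exponential mean of the distance to the threshold, at a rate that
increases along the recursion.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p>1$ and $r=p/(p-1)$. We consider
\[
   V_n(t):=\sup\PP{X_1+\cdots+X_n\ge t},\qquad n\ge2,\quad t>n,
\]
where $X_1,\ldots,X_n$ are independent, nonnegative and satisfy
$\EE{X_i^p}\le1$. They need not be identically distributed. Without
independence the answer would be $(n/t)^p$, by the inequalities of Minkowski
and Markov.

To get a lower bound, let the $X_i$ be i.i.d.~with
\begin{equation}\label{eq:extremal}
 X_i=\begin{cases}
 b=\left(\dfrac1{qt}\right)^{r-1}&\text{with probability }q,\\[10pt]
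 a=\left(\dfrac{n-1}{(1-q)t}\right)^{r-1}&\text{with probability }1-q.
 \end{cases}
\end{equation}
Here $q=q_n(t)\in(0,1/n)$ is defined by $\tau_n(q)=t$, where
\[
   \tau_n(q):=\left(q^{1-r}+(n-1)^r(1-q)^{1-r}\right)^{1/r}.
\]
The function $\tau_n$ decreases strictly from $\infty$ to $n$ on $(0,1/n]$, so
$q$ is unique. One checks that $a<b$, $\EE{X_i^p}=1$ and $b+(n-1)a=t$. A single
upper value therefore suffices to reach $t$, and
\[
   V_n(t)\ge1-\bigl(1-q_n(t)\bigr)^n.
\]
We prove that equality holds as soon as $t-n$ exceeds an absolute constant.
Some condition of this kind is necessary. If all variables but one are equal
to $1$, the tail probability can be $(t-n+1)^{-p}$, which is larger when $t$ is
close to $n$.

Extremal problems for independent variables under moment constraints go back to
Hoeffding \cite{Hoeffding}. The case $p=1$ is the subject of the conjectures of
Samuels \cite{Samuels} and Feige \cite{Feige}. Strack and Westermann \cite{SW}
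proved the bound $1-(1-1/t)^n$ for $t\ge2n+1$. Fu et al.~\cite{Fu} proved it for
$t\ge n+1$ (see also \cite{NW}), and Ling \cite{Ling} settled Samuels'
conjecture in full. Chi, Sun and Wang \cite{CSW} solved the i.i.d.~problem for
$p=1$. Since $q_n(t)\to1/t$ as $p\downarrow1$, our formula tends to the bound of
\cite{SW,Fu}. For higher moments there are the Fuk--Nagaev inequalities
\cite{Nagaev}, which are not sharp. We are not aware of a published
determination of $V_n(t)$ for general $n$ and any $p>1$.

The difficulty is that the constraint is linear in $X_i^p$, while the event is
linear in $X_i$. We pass between the two through $e^{\theta x}$. This function
respects sums, and $x^p$ is first convex and then concave as a function of it.
We replace the variables one by one, without increasing an exponential moment,
and choose the rate $\theta$ so that the $p$-th moment does not increase either.
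Variables with large jumps need a smaller rate than variables with small jumps.
We therefore remove them first and raise $\theta$ as the recursion proceeds.

We do not determine $V_n(t)$ exactly in a window of bounded length above $n$.
For $t>n+1$ in that window we obtain it up to a unit shift of the threshold. We
also do not treat unequal moment bounds.

\subsection{Closest Earlier Work}
Our recursion builds on Ling's \cite{Ling}. Writing $S$ for the sum, he tracks
$\EEc{S}{S<t}$ and shows that some variable can be deleted without increasing
it. Han and Nie \cite{HN} refined this into a bound that is attained by binary
variables with the common jump $t-\EEc{S}{S<t}$. Lemmas~\ref{lem:delete}
and~\ref{lem:apriori} are exponential versions of their arguments. The new
steps are the passage from exponential to power moments, the variable rate, and
the deletion of a variable that Ling's rule does not permit.

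The proof of Theorem~\ref{thm:all} follows the route of Fu et al.~\cite{Fu}. It
combines Gaffke's conjecture \cite{Gaffke}, proved by Vlassis and Thomas
\cite{VT}, with Gr\"unbaum's comparison with a cone \cite{Grunbaum}. The proof
of Theorem~\ref{thm:main} does not use these results.

\subsection{Remark on Hypothesis testing}
Strack and Westermann \cite{SW} observe that, under a bound on the means,
independence barely lowers the critical value of the sample mean. They
attribute this to the large higher moments of the extremal law. Our results
show what happens once a higher moment is bounded.

Take as null hypothesis that the $X_i$ are independent and nonnegative with
$\EE{X_i^p}\le1$. For $0<\alpha\le1/2$ put
\[
   t_{\alpha,n}:=\tau_n\bigl(1-(1-\alpha)^{1/n}\bigr).
\]
The test that rejects when $\sum_iX_i\ge t_{\alpha,n}$ has size exactly
$\alpha$ if $t_{\alpha,n}$ is in the range of Theorem~\ref{thm:main}. In all
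cases, the critical value $t_{\alpha,n}+1$ is valid by Theorem~\ref{thm:all},
and no value below $t_{\alpha,n}$ is.

The critical value of the sample mean is thus $1+O(1/n)$, compared with
$\alpha^{-1/p}$ under arbitrary dependence. For $p=2$ and $\alpha=0.01$ it is
$1.405$ at $n=100$ and $1.048$ at $n=1000$, compared with $10$. Equivalently,
these results calibrate the power mean of order $1/p$ of independent e-values,
that is, of nonnegative variables with mean at most one.

\section{Main Result and Proof Strategy}

Put $C=30$ if $p\ge2$ and $C=10^4$ if $1<p<2$. These constants are not
optimized.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $X_1,\ldots,X_n$ be independent and nonnegative with
$\EE{X_i^p}\le1$. If $t\ge n+C$, then
\[
   \PP{\sum_{i=1}^nX_i\ge t}\le1-\bigl(1-q_n(t)\bigr)^n.
\]
The i.i.d.~variables in \eqref{eq:extremal} give equality.
\end{theorem}

\begin{theorem}\label{thm:all}
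For all $n\ge2$ and $t>n+1$,
\[
   1-\bigl(1-q_n(t)\bigr)^n\le V_n(t)\le1-\bigl(1-q_n(t-1)\bigr)^n.
\]
\end{theorem}

Letting $n$ grow gives the analogue of Feige's constant $1/e$.

\begin{corollary}
Let $\delta\ge C$, and let $\lambda\in(0,1)$ solve
$\lambda/p+\lambda^{1-r}/r=1+\delta$. For variables as in
Theorem~\ref{thm:main},
\[
   \PP{\sum_{i=1}^nX_i<n+\delta}\ge e^{-\lambda},
\]
and no larger constant is valid for all $n$.
\end{corollary}

\begin{proof}
Appending the constant $1$ shows that $V_n(n+\delta)$ is nondecreasing in $n$.
For $x\in(0,1)$ we have $\tau_n(x/n)-n\to x/p+x^{1-r}/r-1$, and the limit is
strictly decreasing in $x$. Hence $nq_n(n+\delta)\to\lambda$.
\end{proof}

\subsection*{The i.i.d.~candidate}

The law \eqref{eq:extremal} is the equality case of H\"older's inequality in
the following lemma.

\begin{lemma}\label{lem:holder}
Let $0\le a\le b$ and $q\in[0,1]$. If $(1-q)a^p+qb^p\le1$ and
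$b+(n-1)a\ge t>n$, then $q\le q_n(t)$.
\end{lemma}

\begin{proof}
If $q\ge1/n$, then $b+(n-1)a\le n(qb+(1-q)a)\le n$, which is excluded. If
$0<q<1/n$, then H\"older's inequality gives $t\le b+(n-1)a\le\tau_n(q)$.
\end{proof}

\subsection*{A reduction to binary variables}

Replacing $X_i^p$ by $X_i^p+1-\EE{X_i^p}$ can only increase the sum, so we may
assume $\EE{X_i^p}=1$. A law $\mu$ on $[0,\infty)$ with mean one is a mixture of
the point mass at $1$ and of two-point laws with mean one.\footnote{Give the
mean-one law on $\{x,y\}$, where $x<1<y$, the weight
$(y-x)\,\mu(\diff x)\mu(\diff y)/\int(s-1)_+\,\mu(\diff s)$.}
We apply this to each $X_i^p$ and condition on the components. Removing a
variable that is identically $1$ lowers both $n$ and $t$ by one.

It therefore suffices to study \emph{binary systems}. By this we mean $n\ge0$
independent variables with
\[
   X_i\in\{a_i,b_i\},\qquad 0\le a_i<1<b_i,\qquad\EE{X_i^p}=1.
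\]
We write $S$ for their sum.

\subsection*{Rates and gaps}

On $(0,\infty)$, the function $\theta\mapsto\theta^{-1}\log\EE{e^{\theta X_i}}$
increases strictly and continuously from $\EE{X_i}<1$ to $b_i>1$. So there is a
unique $\theta_i>0$ with
\[
   \EE{e^{\theta_iX_i}}=e^{\theta_i}.
\]
Call $\theta>0$ \emph{admissible} if $\theta\le\theta_i$ for all $i$, or
equivalently if $\EE{e^{\theta X_i}}\le e^\theta$ for all $i$. When
$\PP{S<t}>0$, define the \emph{gap} $z_\theta>0$ by
\[
   e^{-\theta z_\theta}=\EEc{e^{-\theta(t-S)}}{S<t}.
\]
By Jensen's inequality, $z_\theta$ is nonincreasing in $\theta$. For admissible
$\theta$ we have $\EEc{e^{\theta S}}{S<t}\le\EE{e^{\theta S}}\le e^{\theta n}$,
and so
\begin{equation}\label{eq:gap}
   z_\theta\ge t-n.
\end{equation}

\subsection*{One-jump systems}

A \emph{one-jump system} for $(n,t)$ consists of a jump $h>0$, bases
$c_1,\ldots,c_n\ge0$ and probabilities $\kappa_1,\ldots,\kappa_n$ such that
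\[
   h+\sum_{i=1}^nc_i=t,\qquad(1-\kappa_i)c_i^p+\kappa_i(c_i+h)^p\le1.
\]
It describes independent variables that equal $c_i+h$ with probability
$\kappa_i$ and $c_i$ otherwise. Their sum stays below $t$ with probability
$\prod_i(1-\kappa_i)$. The first proposition says that such systems are
extremal. Its bound on $h$ is what makes an induction possible.

\begin{proposition}\label{prop:onejump}
Consider a binary system, a threshold $t\ge n+C$ and an admissible $\theta$.
There is a one-jump system for $(n,t)$ with
\[
   h\le z_\theta\qquad\text{and}\qquad\prod_{i=1}^n(1-\kappa_i)\le\PP{S<t}.
\]
\end{proposition}

\begin{proposition}\label{prop:best}
If $n\ge2$ and $t\ge n+30$, then every one-jump system for $(n,t)$ satisfies
$\prod_i(1-\kappa_i)\ge(1-q_n(t))^n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce to a binary system and apply Proposition~\ref{prop:onejump}. Restore
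each removed constant as a coordinate with $c_i=1$ and $\kappa_i=0$. Then apply
Proposition~\ref{prop:best}.
\end{proof}

\subsection*{Deleting a variable}

To \emph{delete} $X_i$ means to pass to the other $n-1$ variables and the
threshold $t-a_i$. For fixed $\theta$, let $z=z_\theta$, let $z_i$ be the gap
after the deletion, and put
\[
   k_i:=1-\frac{\PP{S<t}}{\PP{S-X_i<t-a_i}}\in[0,1).
\]

\begin{lemma}\label{lem:delete}
Consider a binary system with $n\ge1$ and $\PP{S<t}>0$, and let $\theta>0$.
\begin{enumerate}
\item[(a)] For every $i$,
\[
   (1-k_i)e^{\theta(a_i+z_i-z)}+k_ie^{\theta(a_i+z_i)}
   \le\EE{e^{\theta\min\{X_i,\,a_i+z_i\}}}.
\]
\item[(b)] For some $i$ we have $z_i\ge z$.
\end{enumerate}
\end{lemma}

Part (a) proposes a replacement for $X_i$ with jump $z$ and controls its
exponential moment. The core of the paper is the corresponding statement for
the $p$-th moment.

\begin{proposition}\label{prop:step}
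Consider a binary system with $n\ge1$. Let $t\ge n+C$ and
$\theta=\min_i\theta_i$. Then for some $i$,
\begin{equation}\label{eq:step}
   (1-k_i)\bigl(a_i+(z_i-z)_+\bigr)^p+k_i(a_i+z_i)^p\le1.
\end{equation}
\end{proposition}

The proof distinguishes two regimes by means of
\[
   \rho(x):=\frac{e^\theta-1}{e^{\theta x}-1},\qquad x>1.
\]
A variable on $\{0,x\}$ can put mass at most $\rho(x)$ on $x$ under the
exponential constraint, and mass at most $x^{-p}$ under the power constraint.

\subsection*{Small-jump regime}
Suppose $\rho(z)\le z^{-p}$. The rate $\theta$ is then so large that, for the
replacement variable, the exponential constraint implies the power constraint.
The index from Lemma~\ref{lem:delete}(b) satisfies \eqref{eq:step}.

\subsection*{Large-jump regime}
Suppose $\rho(z)>z^{-p}$. We delete a variable with $\theta_i=\theta$. Both
constraints are tight for it, and this gives \eqref{eq:step} when $z_i\ge z$.
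If $z_i<z$, we argue differently. The small value of $\theta_i$ forces $b_i$ to
be at least a fixed fraction of $z$. Moreover, the gap given $X_i=b_i$ exceeds
$z$, which forces the sum to stay below $t$ with substantial probability even
after $X_i$ has jumped. Together these facts make $k_i$ small enough.

\section{Proofs of the Remaining Results}

In this section $\eps:=p-1$.

\subsection{Deletion}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
(a) Let $U=t-a_i-(S-X_i)$ and $\xi=X_i-a_i$. They are independent and
$t-S=U-\xi$. For fixed $x\ge0$,
\[
\begin{split}
   \EE{\bigl(1-e^{-\theta(U-x)}\bigr)_+}
   &\ge\max\left\{0,\,\EE{1-e^{-\theta(U-x)};\,U>0}\right\}\\
   &=\PP{U>0}\left(1-e^{-\theta z_i}e^{\theta\min\{x,z_i\}}\right).
\end{split}
\]
Average over $x=\xi$. The left side becomes $\PP{S<t}(1-e^{-\theta z})$, so
\[
   (1-k_i)(1-e^{-\theta z})\ge1-e^{-\theta z_i}\EE{e^{\theta\min\{\xi,z_i\}}}.
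\]
Multiplying by $e^{\theta(a_i+z_i)}$ and rearranging gives (a).

(b) Let $\mathbb E_*$ denote expectation given $S<t$, and put
$G=e^{\theta(S-t)}-e^{-\theta z}$. Then $\mathbb E_*[G]=0$ and $G$ is increasing
in $S$. Therefore
\[
   0\le\mathbb E_*[SG]=\sum_{i=1}^n(b_i-a_i)\,\mathbb E_*[G;\,X_i=b_i].
\]
Some summand is nonnegative. For that index, $\mathbb E_*[G;\,X_i=a_i]\le0$,
which says that $e^{-\theta z_i}\le e^{-\theta z}$.
\end{proof}

Iterating with a fixed rate gives a rough bound that is valid at every
threshold.

\begin{lemma}\label{lem:apriori}
Consider a binary system, an admissible $\theta$ and any $t$ with
$\PP{S<t}>0$. If $z=z_\theta>1$, then
\[
   \PP{S<t}\ge\bigl(1-\rho(z)\bigr)^{z-(t-n)}.
\]
\end{lemma}

\begin{proof}
For $n=0$ we have $z=t$ and both sides equal one. For $n\ge1$ choose $i$ with
$z_i\ge z$, and put $c=a_i+z_i-z\ge0$. Lemma~\ref{lem:delete}(a) gives
$e^{\theta c}\bigl(1+k_i(e^{\theta z}-1)\bigr)\le e^\theta$. Hence $c\le1$ and, by
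convexity,
\[
   k_i\le\frac{e^{\theta(1-c)}-1}{e^{\theta z}-1}\le(1-c)\rho(z).
\]
By Bernoulli's inequality, $1-k_i\ge(1-\rho(z))^{1-c}$.

The exponent belonging to the reduced system is $m=z_i-(t-a_i-n+1)$, and
$m\ge0$ by \eqref{eq:gap}. Since $\rho(z_i)\le\rho(z)$, induction gives
$\PP{S-X_i<t-a_i}\ge(1-\rho(z))^m$. Multiply the two bounds and note that
$m+1-c=z-(t-n)$.
\end{proof}

\subsection{From exponential to power moments}

Fix $\theta>0$. By a \emph{line} we mean a function $\ell(x)=A+Be^{\theta x}$,
and we call $B$ its slope. For $0\le x<y$, let $\ell_{x,y}$ be the line that
agrees with the $p$-th power at $x$ and $y$. Its slope is positive.

\begin{lemma}\label{lem:signs}
Let $\ell$ be a line and $f(x)=x^p-\ell(x)$. There are no points
$0\le x_1<x_2<x_3<x_4$ with $f(x_1)\le0\le f(x_2)$ and $f(x_3)\le0\le f(x_4)$.
\end{lemma}

\begin{proof}
Otherwise the mean value theorem gives $y_1<y_2<y_3$ with $f'(y_1)\ge0$,
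$f'(y_2)\le0$ and $f'(y_3)\ge0$. But
$e^{-\theta x}f'(x)=px^{\eps}e^{-\theta x}-B\theta$ first increases strictly and
then decreases strictly. Its value at $y_2$ thus exceeds the smaller of its
values at $y_1$ and $y_3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $X\in\{a,b\}$ with $0\le a<1<b$, $\EE{X^p}=1$ and
$\EE{e^{\theta X}}\le e^\theta$. Let $Y\in\{c,v\}$ with $a\le c<v$ and $v>1$, and
suppose that
\[
   \EE{e^{\theta Y}}\le\EE{e^{\theta\min\{X,v\}}}.
\]
If $\rho(v)\le v^{-p}$ or $\EE{e^{\theta X}}=e^\theta$, then $\EE{Y^p}\le1$.
\end{lemma}

\begin{proof}
Since $\EE{e^{\theta Y}}\le e^\theta$, we have $c\le1$. We use the following
observation. Suppose that a line $\ell$ and a point $x_0\in[0,c]$ satisfy
\begin{equation}\label{eq:line}
   \ell(x_0)\ge x_0^p,\qquad\ell(1)\ge1,\qquad\ell(v)=v^p.
\end{equation}
Then $\ell(c)\ge c^p$. This is clear if $c\in\{x_0,1\}$, and otherwise it follows
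from Lemma~\ref{lem:signs} at the points $x_0,c,1,v$. Hence
$\EE{Y^p}\le\EE{\ell(Y)}$. If $\ell=\ell_{1,v}$, this finishes the proof, because
$\EE{\ell(Y)}\le\ell(1)=1$.

The condition $\rho(v)\le v^{-p}$ is equivalent to $\ell_{1,v}(0)\ge0$. In that
case \eqref{eq:line} holds for $\ell_{1,v}$ with $x_0=0$.

Now suppose $\EE{e^{\theta X}}=e^\theta$. Then
\begin{equation}\label{eq:collinear}
   \ell_{a,b}(1)=\EE{\ell_{a,b}(X)}=\EE{X^p}=1.
\end{equation}
So $x^p-\ell_{a,b}(x)$ vanishes at $a$, $1$ and $b$, and Lemma~\ref{lem:signs}
gives
\begin{equation}\label{eq:sides}
   x^p>\ell_{a,b}(x)\quad\text{for }1<x<b,\qquad
   x^p<\ell_{a,b}(x)\quad\text{for }x>b.
\end{equation}

If $v\ge b$, then $\ell_{1,v}$ agrees with $\ell_{a,b}$ at $1$ and its slope is
no larger. Thus $\ell_{1,v}(a)\ge a^p$, and \eqref{eq:line} holds for
$\ell_{1,v}$ with $x_0=a$.

If $v<b$, then $\ell_{a,v}$ agrees with $\ell_{a,b}$ at $a$ and has a larger
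slope. Thus $\ell_{a,v}(1)\ge1$, and \eqref{eq:line} holds for $\ell_{a,v}$ with
$x_0=a$. Since $\min\{X,v\}\in\{a,v\}$, we get
\[
   \EE{Y^p}\le\EE{\ell_{a,v}(Y)}\le\EE{\ell_{a,v}(\min\{X,v\})}
   =\EE{\min\{X,v\}^p}\le1.\qedhere
\]
\end{proof}

\subsection{An estimate for large jumps}

The next lemma determines the constant $C$.

\begin{lemma}\label{lem:large}
Let $z\ge C$, $0<w\le z$ and $\theta>0$. Suppose that
\begin{equation}\label{eq:hyp}
   \frac{e^{\theta w}-1}{\theta}\ge\frac{(1+w)^p-1}{p}
   \qquad\text{and}\qquad\rho(z)>z^{-p}.
\end{equation}
Then
\begin{equation}\label{eq:large}
   1-\bigl(1-\rho(z)\bigr)^{2z}\le\frac{(1+w)^p-1}{(1+z)^p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
   L(x):=\log\int_0^1e^{\theta xs}\diff s,\qquad
   J(x):=\int_0^1\log(1+xs)\diff s\ge\log(1+x)-1.
\]
Both functions vanish at $0$, $L$ is convex and $J$ is concave. By Jensen's
inequality, the first condition in \eqref{eq:hyp} gives
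$L(w)\ge\log\int_0^1(1+ws)^\eps\diff s\ge\eps J(w)$. As $L(x)/x$ increases and
$J(x)/x$ decreases,
\begin{equation}\label{eq:LJ}
   L(x)\ge\eps J(x)\qquad\text{for all }x\ge w.
\end{equation}
Moreover, $z\rho(z)=e^{L(1)-L(z)}$. Superadditivity of $L$ and the second
condition in \eqref{eq:hyp} give
\begin{equation}\label{eq:Lupper}
   L(z-1)\le L(z)-L(1)<\eps\log z.
\end{equation}

\emph{The right side of \eqref{eq:large}.}
Let $\eta=0.5$ if $p\ge2$ and $\eta=0.87$ if $p<2$. If $w\le\eta(z-1)$, then
\eqref{eq:LJ} and \eqref{eq:Lupper} yield
\[
   \eps\bigl(\log(\eta z)-1\bigr)\le L\bigl(\eta(z-1)\bigr)
   \le\eta L(z-1)<\eps\eta\log z.
\]
That is, $\log z<(1-\log\eta)/(1-\eta)$. This bound is less than $3.39<\log30$
for $\eta=0.5$, and less than $8.8<\log10^4$ for $\eta=0.87$. Hence
$w>\eta(z-1)$. The function $((1+x)^p-1)/x^p$ is decreasing, so the right side
of \eqref{eq:large} is at least $(w/z)^p$. This is at least $0.48^{1+\eps}$ if
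$p\ge2$, and at least $0.869^{1+\eps}$ if $p<2$.

\emph{The left side of \eqref{eq:large}.}
From $L(1)\le L(z)/z$, \eqref{eq:LJ} and $z\ge30$ we get
\[
   z\rho(z)\le\exp\left(-\eps\,\tfrac{29}{30}(\log31-1)\right)\le10^{-\eps}.
\]
If $p\ge2$, then $\eps\ge1$, and the left side is at most
$2z\rho(z)\le2\cdot10^{-\eps}\le0.48^{1+\eps}$.

If $p<2$, then $\rho(z)\le10^{-4}$, so
\[
   -2z\log(1-\rho(z))\le\frac{2z\rho(z)}{1-\rho(z)}\le s:=2.001\cdot10^{-\eps}.
\]
It remains to check that $1-e^{-s}\le0.869^{1+\eps}$. At $\eps=0$ the left side
is less than $0.865$. For $\eps\ge0$ we have $s\le2.001$, and therefore
\[
   \frac{\diff}{\diff\eps}\log(1-e^{-s})=-\frac{s\log10}{e^s-1}<-0.7<\log0.869.
   \qedhere
\]
\end{proof}

\subsection{Induction}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We have $\PP{S<t}>0$ because $\sum_ia_i<t$, and $z\ge C$ by \eqref{eq:gap}.
For an index with $z_i\ge z$, let $Y_i$ take the value $v=a_i+z_i\ge z$ with
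probability $k_i$ and the value $c=v-z\ge a_i$ otherwise. Then \eqref{eq:step}
reads $\EE{Y_i^p}\le1$. By Lemma~\ref{lem:delete}(a), the pair $X_i,Y_i$ satisfies
the displayed hypothesis of Lemma~\ref{lem:transfer}.

\textbf{Case 1:} $\rho(z)\le z^{-p}$. Choose $i$ with $z_i\ge z$ by
Lemma~\ref{lem:delete}(b). The function $x^p-\ell_{0,1}(x)$ vanishes at $0$ and
$1$, and it equals $x^p-1/\rho(x)$ for $x>1$. It is nonpositive at $z$, hence at
$v\ge z$ by Lemma~\ref{lem:signs}. So $\rho(v)\le v^{-p}$, and
Lemma~\ref{lem:transfer} gives \eqref{eq:step}.

\textbf{Case 2:} $\rho(z)>z^{-p}$. Choose $i$ with $\theta_i=\theta$. If
$z_i\ge z$, then Lemma~\ref{lem:transfer} again gives \eqref{eq:step}. So assume
$z_i<z$. Write $a=a_i$, $b=b_i$ and $\pi=\PP{X_i=b}$. Since
$a^p+\pi(b^p-a^p)=1$, we have to show that
\begin{equation}\label{eq:afford}
   k_i\le\pi\,\frac{b^p-a^p}{(a+z_i)^p-a^p}.
\end{equation}
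Let $P_a=\PP{S-X_i<t-a}$ and $P_b=\PP{S-X_i<t-b}$. Then
\begin{equation}\label{eq:k}
   k_i=\pi(1-P_b/P_a)\le\pi(1-P_b).
\end{equation}
This proves \eqref{eq:afford} if $b\ge a+z_i$. We may therefore assume that
$w:=b-1<z$.

If $P_b=0$, then $z_i=z$. So $P_b>0$, and the other $n-1$ variables have a gap
$\tilde z$ at the threshold $t-b$. The number $e^{-\theta z}$ is the average of
$e^{-\theta z_i}$ and $e^{-\theta\tilde z}$ with weights proportional to
$(1-\pi)P_a$ and $\pi P_b$. Thus $z_i<z$ implies $\tilde z>z$.

Apply Lemma~\ref{lem:apriori} to the other variables at the threshold $t-b$.
The exponent is $\tilde z+w-(t-n)\le2\tilde z$, so
\begin{equation}\label{eq:Pb}
   P_b\ge\bigl(1-\rho(\tilde z)\bigr)^{2\tilde z}\ge\bigl(1-\rho(z)\bigr)^{2z}.
\end{equation}
The second inequality holds because $x\rho(x)$ and
$-\log(1-\rho(x))/\rho(x)$ are both positive and decreasing in $x$.

By \eqref{eq:collinear} and \eqref{eq:sides}, we have $\ell_{a,b}=\ell_{1,b}$, and
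the derivative of $x^p-\ell_{1,b}(x)$ at $1$ is nonnegative. That is,
$p\ge\theta(b^p-1)/(e^{\theta w}-1)$, which is the first condition in
\eqref{eq:hyp}. The second condition defines Case 2. Now \eqref{eq:k},
\eqref{eq:Pb} and Lemma~\ref{lem:large} give
\[
   k_i\le\pi\,\frac{b^p-1}{(1+z)^p-1}.
\]
This implies \eqref{eq:afford}, since $b^p-1\le b^p-a^p$ and, by convexity,
$(a+z_i)^p-a^p\le(1+z)^p-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onejump}]
We use induction on $n$. For $n=0$ take $h=t=z_\theta$. Let $n\ge1$. Since
$z_\theta$ is nonincreasing in $\theta$, we may assume $\theta=\min_j\theta_j$.

Delete the variable $X_i$ given by Proposition~\ref{prop:step}. The rate
$\theta$ stays admissible, and $t-a_i\ge(n-1)+C$. By induction there is a
one-jump system for $(n-1,t-a_i)$ with jump $h'\le z_i$ and
\[
   \prod_{j\ne i}(1-\kappa_j)\le\PP{S-X_i<t-a_i}.
\]
Lower its jump to $h:=\min\{h',z\}$, which preserves the moment constraints.
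Then add a coordinate with
\[
   c_i:=a_i+h'-h,\qquad\kappa_i:=k_i.
\]
We have $c_i\le a_i+(z_i-z)_+$ and $c_i+h\le a_i+z_i$, so the new coordinate
satisfies its moment constraint by \eqref{eq:step}. Finally,
$h+\sum_jc_j=t$, $h\le z$, and
\[
   \prod_j(1-\kappa_j)\le(1-k_i)\,\PP{S-X_i<t-a_i}=\PP{S<t}.\qedhere
\]
\end{proof}

\subsection{The best one-jump system}

\begin{proof}[Proof of Proposition~\ref{prop:best}]
Put $\delta=t-n\ge30$. The bases lie in $[0,1]$ and determine the jump
$h=t-\sum_ic_i\ge\delta$. For given $h$, define the following functions of
$c\in[0,1]$:
\[
   b=c+h,\quad F=b^p-c^p,\quad B=b^p-1,\quad\kappa=\frac{1-c^p}{F},\quad
   u=\frac{c^\eps}{F},\quad\sigma=\frac{\kappa b^\eps}{B}.
\]
We will use the bounds
\begin{equation}\label{eq:bB}
   \frac1{h+1}\le\frac1b\le\frac{b^\eps}{B}\le\frac1{b-1}\le\frac1{h-1}.
\end{equation}

The moment constraint says that $\kappa_i\le\kappa(c_i)$. We must therefore
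minimize the $C^1$ function $\Phi=\sum_i\log(1-\kappa(c_i))$ over $[0,1]^n$, with
$h=t-\sum_ic_i$. By Lemma~\ref{lem:holder}, it suffices to show that all
coordinates of a minimizer are equal. Since $c_i+h$ does not depend on $c_i$,
\[
   \frac1p\,\frac{\partial\Phi}{\partial c_i}=u(c_i)-\sum_{j\ne i}\sigma(c_j).
\]
Suppose that a minimizer has $c_1<c_2$. Then $c_1$ can be raised and $c_2$ can
be lowered, so
\begin{equation}\label{eq:kkt}
   (u+\sigma)(c_2)\le\sum_j\sigma(c_j)\le(u+\sigma)(c_1).
\end{equation}
We obtain a contradiction by showing that, with $h$ fixed at its value for the
minimizer, $u+\sigma$ is strictly increasing on $[c_1,c_2]$.

\textbf{Step 1:} $\sigma\le4u$ on $[c_1,c_2]$. The ratio
$u/\sigma=(c/b)^\eps B/(1-c^p)$ is increasing on $[0,1)$, and $\sigma(1)=0$. So it
suffices to consider $c_1$.

Suppose that $\sigma(c_1)>4u(c_1)$. Then \eqref{eq:kkt} gives
$\sum_{j\ne1}\sigma(c_j)<\sigma(c_1)/4$. By \eqref{eq:bB} and $c_1+h\ge1+\delta$,
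\[
   1-\prod_j(1-\kappa(c_j))\le\sum_j\kappa(c_j)
   \le\left(1+\frac{h+1}{4(h-1)}\right)\kappa(c_1)\le\frac{1.3}{(1+\delta)^p}.
\]
Compare this with the system in which two bases equal $c=(1-3/p)_+$ and the
others equal $1$. Here $c^p\le e^{-3}$, and the two upper values are at most
$1+\delta+3/p$. Each of the two variables can therefore jump with probability
at least
\[
   (1-e^{-3})e^{-3/31}(1+\delta)^{-p}\ge0.85\,(1+\delta)^{-p}.
\]
The probability of at least one jump then exceeds $1.6\,(1+\delta)^{-p}$, which
contradicts minimality. This proves Step 1. As $\sigma(c_1)>0$, it also shows
that $c_1>0$.

\textbf{Step 2:} $\eps/c_2>(6p+4)/(h-1)$. If $p\ge2$, this follows from
$6p+4\le16\eps$ and $h\ge30$.

Let $p<2$. We have $h^p\le F\le(h+1)^p$, $1-c^p\le p(1-c)$ and
$\sum_j(1-c_j)=h-\delta$. So $u(c_2)\le\sum_j\sigma(c_j)$ and \eqref{eq:bB} give
\[
   c_2^\eps\le p\left(1+\frac1h\right)^2\frac{h-\delta}{h-1}
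   \le\exp\left(\eps-\frac{\delta-3}{h}\right).
\]
With $x=(\delta-3)/(\eps h)$ this says that $c_2\le e^{1-x}\le1/x$. Hence
$\eps/c_2\ge27/h>16/(h-1)$, as required.

\textbf{Step 3:} Differentiate in $c$. We have $F'/F\le p/b$, and
$B'/B\le p/(h-1)$ by \eqref{eq:bB}. Consequently
\begin{align*}
   u'&=u\left(\frac\eps c-\frac{F'}F\right)
      \ge u\left(\frac\eps c-\frac p{h-1}\right),\\
   \sigma'&=-pu\,\frac{b^\eps}{B}
      +\sigma\left(\frac\eps b-\frac{F'}F-\frac{B'}B\right)
      \ge-\frac{pu+(1+p)\sigma}{h-1}.
\end{align*}
By Steps 1 and 2, on $[c_1,c_2]$ we get
\[
   (u+\sigma)'\ge u\left(\frac\eps{c_2}-\frac{6p+4}{h-1}\right)>0,
\]
which contradicts \eqref{eq:kkt}.
\end{proof}

\subsection{The remaining thresholds}

Let $(D_0,\ldots,D_n)$ be uniform on the standard $n$-dimensional simplex. For
$y\in[0,\infty)^n$ put
\[
   K(y):=\PP{\sum_{i=1}^nD_iy_i\le1}.
\]
The theorem of Vlassis and Thomas \cite{VT} states the following. If
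$Y_1,\ldots,Y_n$ are independent and nonnegative with $\EE{Y_i}\le1$, then
$\PP{K(Y)\le\alpha}\le\alpha$ for all $\alpha\in[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound comes from \eqref{eq:extremal}. For the upper bound we apply
\cite{VT} to $Y_i=X_i^p$. It suffices to prove that
\[
   \sum_{i=1}^ny_i^{1/p}\ge t\quad\Longrightarrow\quad
   K(y)\le1-\bigl(1-q_n(t-1)\bigr)^n.
\]
Fix such a $y$. Set $y_0=0$, $Z=\sum_{i=0}^nD_iy_i$ and $H(s)=\PP{Z>s}^{1/n}$.
Since $\max_iy_i>1$, we have $H(0)=1$ and $0<H(1)<1$. By the Brunn--Minkowski
inequality, $H$ is concave on $(-\infty,\max_iy_i)$. It therefore has an affine
majorant on this interval that touches it at $s=1$. We can write this majorant
as $(B-s)/(B-A)$ with $0\le A<1<B$.

It follows that $Z$ is stochastically dominated by $A+(B-A)D_0$, and that
\[
   K(y)=1-(1-q)^n,\qquad q:=\frac{1-A}{B-A}.
\]
For positive $x_0,\ldots,x_n$ we have the Dirichlet integral
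$\EE{(\sum_iD_ix_i)^{-n-1}}=\prod_ix_i^{-1}$. Apply the stochastic domination to
the decreasing function $s\mapsto(1+s/\lambda)^{-n-1}$, where $\lambda>0$. This
gives
\[
   \sum_{i=1}^n\log\left(1+\frac{y_i}\lambda\right)
   \le\log\left(1+\frac B\lambda\right)+n\log\left(1+\frac A\lambda\right).
\]
By scaling, $\int_0^\infty\log(1+x/\lambda)\lambda^{1/p-1}\diff\lambda$ is a
finite positive constant times $x^{1/p}$. Integrating, and writing
$a=A^{1/p}<1$ and $b=B^{1/p}$, we obtain
\[
   t\le b+na\le b+(n-1)a+1.
\]
Since $(1-q)a^p+qb^p=1$, Lemma~\ref{lem:holder} gives $q\le q_n(t-1)$.
\end{proof}

\end{document}
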